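# N=1 Extended Superconformal Algebras with Two Generators and Vanishing Self-Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the $\mathcal{SW}(\frac32,d)$-algebras with vanishing self-coupling for every dimension $d\ge2$. Blumenhagen, Eholzer, Honecker and Hübel computed these algebras for $d\le7$ and arranged them in four series. We prove that these series are complete, without assuming unitarity, rationality or complete reducibility. For $d\in2\mathbb N+1$ and $d\in2\mathbb N+\frac12$ the self-coupling vanishes automatically, so in these dimensions we obtain all $\mathcal{SW}$-algebras with two generators.

## 1. Introduction

Since Zamolodchikov's work [1], a basic question about conformal field theories has been which primary fields can be added to the (super) Virasoro algebra. The simplest supersymmetric case is $\mathcal{SW}(\frac32,d)$, the extension by one super primary field $\Phi=\phi+\theta\psi$ of dimension $d$.

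The first examples were constructed in [2], and the range $d\le\frac72$ was treated in [3]. Blumenhagen et al. [4] solved the Jacobi identities by computer up to $d=7$, checking only one condition in the last case. All their solutions with vanishing self-coupling fall into four series. The representations of these algebras were studied in [5], and the bosonic calculation was carried up to dimension 11 in [6]. Flohr [7] described the parabolic series, and Adamović and Milas [8] constructed the $(1,s)$-series.

The known classification theorems need additional hypotheses, such as a unitary central charge below $\frac32$ [9] or existence for generic central charge [10]. To our knowledge the full list of central charges has not been determined for any $d>7$.

Here we determine it for all $d$ when the self-coupling vanishes. Put $c(t)=\frac{15}2-3(t+t^{-1})$.

**Theorem.** *Let $d\in\frac12\mathbb N$, $d\ge2$. An $\mathcal{SW}(\frac32,d)$-algebra with vanishing self-coupling and central charge $c$ exists if and only if $(c,d)$ occurs in the following table. It is unique up to isomorphism.*

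| series | condition | $c$ |
|---|---|---|
| $(D,A)$ | $d=\frac18(p-2)(q-2)$, where $\frac p2,\frac q2$ are coprime positive integers of opposite parity | $c(p/q)$ |
| $(E_6,D)$ | $2d+2$ is coprime to 6 | $c(\frac{d+1}3)$ |
| $(1,s)$ | $d+\frac12$ is an odd integer | $c(d+\frac12)$ |
| parabolic | $2d$ is divisible by 3 | $\frac32-8d$ |

The series are those of [4], and their existence can be assembled from known results. The new statement is that nothing else occurs.

The proof has two parts. First, the terms of highest degree in the Jacobi identities force $\Phi$ to be degenerate. Secondly, we treat the four point function of a degenerate $\Phi$ as a member of a family in $t$ and derive a sum rule for its intermediate fields.

We borrow several ideas: the filtration of nonlinear conformal algebras [11], Kac's construction of Casimir operators [12], the degree bound for quadrature formulae and designs [13], and the use of Galois conjugation to obtain positivity [14].

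Chapter two collects the results we quote. Chapter three contains the definitions and the proof of degeneracy. The sum rule is derived in chapter four, and the theorem is proved in chapter five. Chapter six lists the first cases beyond $d=7$, and chapter seven concludes. Two technical arguments are deferred to the appendices.

## 2. Known results about the super Virasoro algebra

We work in the Neveu-Schwarz sector with $c=c(t)$. Positive modes annihilate highest weight vectors. For $r\equiv s \bmod 2$ put

$$h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{8t}.\tag{2.1}$$

Everything is symmetric under $(t,r,s)\mapsto(t^{-1},s,r)$.

**Verma modules** [15]. Let $\mathsf p(n)$ be the dimension of level $n$ of the Verma module $M(c,h)$. The determinant of the Gram matrix at level $n$ is a nonzero constant times $\prod(h-h_{r,s})^{\mathsf p(n-rs/2)}$, taken over $r,s\ge1$ with $rs\le2n$.

The module $M(c,h_{r,s})$ contains a singular vector $(G_{-1/2}^{rs}+\dots)v$ of weight $h_{r,-s}$, whose coefficients are Laurent polynomials in $t$. It generates a Verma submodule, and we call the quotient $K_{r,s}$. This quotient is irreducible if $t\notin\mathbb Q$. It is also irreducible if $t$ is an odd positive integer and $s\le t$.

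**The vacuum module** [15][16][17]. We write every positive rational $t$ as

$$t=p/q,\qquad k=\tfrac12(p-q)\in\mathbb Z,\qquad\gcd(k,p)=\gcd(k,q)=1,\tag{2.2}$$

and call it *minimal* if $p,q\ge2$. The vacuum module $K_{1,1}$ is irreducible unless $t$ is minimal. For minimal $t$ it has exactly one nonzero proper submodule, generated by a singular vector $N$ of weight

$$h_N=h_{2q-1,1}=\tfrac12(p-1)(q-1).$$

If the field $N(z)$ vanishes on a module of highest weight $h$, then $h=h_{r,s}$ with $0<r<q$ and $0<s<p$. In particular

$$h\le h_{q-1,1}=\tfrac18(p-2)(q-2).\tag{2.3}$$

**Fusion for $t\notin\mathbb Q$** [18][19][20]. The $K_{m,n}$ and their parity reversals are the simple objects of a semisimple braided tensor category. It can be described as follows.

Let $\mathcal T_\tau$ be the category generated by the irreducible Virasoro modules $E_m$ of central charge $13-6(\tau+\tau^{-1})$ and weight $\frac14(m^2-1)\tau-\frac12(m-1)$. It is the representation category of $U_v(sl_2)$ with $v=e^{\pi i\tau}$, and $E_m$ corresponds to the $m$-dimensional representation. Put $t_1=\frac12(1+t)$ and $t_2=\frac12(1+t^{-1})$. On the part of $\mathcal T_{t_1}\boxtimes\mathcal T_{t_2}$ with $m\equiv n\bmod 2$ there is a braided tensor functor

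$$E_m\boxtimes E_n\mapsto K_{m,n},\tag{2.4}$$

where the highest weight vector of the image has parity $\frac12(m+n)-1$.

Thus $K_{r,s}\times K_{r,s}$ is the sum of the $K_{2a+1,2b+1}$ with $0\le a<r$ and $0\le b<s$. We call $(a,b)$ a *channel*. Its highest weight vector has parity $a+b$ and weight

$$\Delta_{ab}=\tfrac12\big(a(a+1)t+b(b+1)t^{-1}-2ab-a-b\big).\tag{2.5}$$

Up to the normalization of the conformal blocks, the fusion matrix is the tensor product of two matrices of quantum $6j$-symbols.

## 3. General definitions and theorems about $\mathcal{SW}(\frac32,d)$-algebras

An $\mathcal{SW}(\frac32,d)$-algebra is a vertex superalgebra $V$ strongly generated by $L$, $G$, a super primary $\phi$ of dimension $d$, and $\psi=G_{-1/2}\phi$. Fields of half-integer dimension are odd, and the two point function of $\phi$ is normalized to $z^{-2d}$. Null fields are divided out, so $V$ is simple and its invariant bilinear form is nondegenerate.

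Let $S$ and $X$ be the super Virasoro modules generated by the vacuum and by $\phi$. The self-coupling vanishes if the singular operator products of $\phi$ and $\psi$ among themselves lie in $S$. This is automatic for $d\in2\mathbb N+1$ and $d\in2\mathbb N+\frac12$ [4, Remark 3.2]. From now on we assume it, and we assume $d\ge2$.

**Lemma 3.1.**

1. *There is an orthogonal $\mathbb Z_2$-grading $V=V^+\oplus V^-$ such that $V^+$ agrees with $S$ below weight $2d$ and $V^-$ agrees with $X$ below weight $3d$. Singular vectors of $X$ at positive levels below $2d$ vanish.*
2. *The map $K_{1,1}\to S$ is injective up to weight $2d+1$. For minimal $t$ one has $h_N\ge2d$.*
3. *$V$ is determined by $c$ and $d$.*

*Proof.* Let $V^\pm$ be spanned by the words in modes with an even or odd number of letters $\phi,\psi$, applied to the vacuum. Normal ordering such a word can only lower this number, and does so in steps of two. This gives the statements on low weights. Since $V^-$ has no vector of weight zero, $V^+$ and $V^-$ are orthogonal. A singular vector as in (1) is then orthogonal to all of $V$.

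For (2) we may assume that $t$ is minimal. If $N=0$ in $V$, then (2.3) gives $h_N-2d\ge\frac14(pq-2)>1$. If $N\ne0$, the map is injective, and $h_N<2d$ would make $N$ orthogonal to $V$.

By (2) the Gram matrix of $K_{1,1}$ is invertible below weight $2d$. The Ward identities therefore fix the singular products of $\phi$ with $\phi$ and $\psi$, and applying $G_{-1/2}$ fixes that of $\psi$ with itself. These determine all correlation functions, and hence the simple algebra $V$. ∎

**Proposition 3.2.** *One has $d=h_{r,s}$ for some $r,s\ge1$ with $rs\le4d-2$.*

*Proof.* Suppose not. Then $X$ agrees with $M(c,d)$ up to weight $3d-1$. This covers all terms of the Jacobi identities $(\phi,\phi,\psi)$ and $(\psi,\psi,\phi)$.

Filter $S$ and $X$ by the number of factors $\partial^iL,\partial^iG$ in a normal ordered monomial. In the weights needed below, the associated graded spaces have no relations. Let $\delta$ be the largest degree occurring in the singular products of $\phi$ and $\psi$, and denote the part of degree $\delta$ by $\{\ ,\ \}$. It is not identically zero.

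By Wick's formula, central terms, reorderings and multiple contractions all lower the degree. Take the part of degree $\delta$ of the Jacobi identities with one entry $L$ or $G$, and the part of degree $\delta-1$ of the two identities above. These are the Jacobi identities of Poisson brackets without central terms. We write the brackets in Fourier modes on the circle and regard mode numbers as indeterminates:

$$\begin{aligned}
\{L_m,u_n\}&=((d_u-1)m-n)\,u_{m+n},&\{G_m,G_n\}&=2L_{m+n},\\
\{G_m,\phi_n\}&=\psi_{m+n},&\{G_m,\psi_n\}&=((2d-1)m-n)\,\phi_{m+n}.
\end{aligned}$$

Here $u$ is any generator and $d_u$ its dimension.

Put $\hat L=L-1$ and let $\mathfrak m$ be the differential ideal generated by $\hat L$ and $G$. Modulo $\mathfrak m^2$ we have, with polynomial coefficients,

$$\begin{aligned}
\{\phi_m,\phi_n\}&=A(m)\delta_{m+n,0}+B(m,n)\hat L_{m+n},\\
\{\psi_m,\psi_n\}&=\bar A(m)\delta_{m+n,0}+\bar B(m,n)\hat L_{m+n},\\
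\{\phi_m,\psi_n\}&=E(m,n)G_{m+n}.
\end{aligned}$$

With $\varepsilon=(-1)^{2d}$, skew symmetry gives $A(-m)=-\varepsilon A(m)$ and $\bar A(-m)=\varepsilon\bar A(m)$.

The polynomials $A$ and $\bar A$ cannot both vanish. Indeed, suppose that the coefficients of all three brackets lie in $\mathfrak m^i$ with $i\ge1$. By the Jacobi identities, so do their brackets with $L$ and $G$. Modulo $\mathfrak m^i$, the coefficients of these brackets are nonzero multiples of the partial derivatives with respect to the variables $\partial^j\hat L$ and $\partial^jG$. Hence the original coefficients lie in $\mathfrak m^{i+1}$. By induction they vanish, which is impossible.

Modulo $\mathfrak m$, the identities $(L,\phi,\phi)$, $(G,\phi,\psi)$ and $(\phi,\phi,\psi)$ read

$$2(m+n)B(m,n)=(dm+(d-1)n)A(-n)+((d-1)m+dn)A(m),\tag{3.1}$$

$$2E(m,n)=\bar A(-n)-\varepsilon\,((2d-1)m+2dn)A(m),\tag{3.2}$$

$$\big((d-\tfrac12)(m+n)-l\big)B(m,n)=E(m,l)-\varepsilon E(n,l).\tag{3.3}$$

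Equation (3.1) also holds for $\bar A,\bar B$ with $d+\frac12$ in place of $d$.

Let $\varepsilon=-1$. Then (3.1) gives $B(m,m)=(d-\frac12)A(m)$, and (3.3) at $n=m$ becomes

$$\big((2d-1)m-l\big)(d-\tfrac12)A(m)=\bar A(-l)+\big((2d-1)m+2dl\big)A(m).$$

At $l=0$ this says $(2d-1)(d-\frac32)\,mA(m)=0$. Hence $A=0$, and then $\bar A=0$.

Let $\varepsilon=1$. At $n=0$ and $l=(d-\frac12)m$, equation (3.3) says $(2d-1)(d+1)\,mA(m)=0$. Hence $A=0$ and $2E(l,m)=\bar A(m)$. Moreover $\bar B(m,m)=d\bar A(m)$. The identity $(\psi_m,\psi_m,\phi_l)$ now reads

$$\big(2(d-1)m-l\big)\,d\bar A(m)=-\big((2d-1)(m+l)-m\big)\bar A(m).$$

The coefficient of $l$ gives $(d-1)\bar A=0$.

In both cases $A=\bar A=0$, a contradiction. ∎

**Remark 3.3.** The argument fails at $d=\frac12,1,\frac32$. These are precisely the dimensions in which Lie superalgebras exist for generic $c$.

## 4. General theorems about four point functions of degenerate fields

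Let $t_0$ be the value of $t$ belonging to $V$, and fix any $(r,s)$ as in Proposition 3.2. By Lemma 3.1, $X$ is a quotient of $K_{r,s}$. We now let $t$ vary and keep the names $\phi,\psi$ for the two lowest vectors of $K_{r,s}$.

A *block* is an even linear form $F(u_1,u_2,u_3,u_4;z)$ on $K_{r,s}^{\otimes4}$, analytic for $0<z<1$, which satisfies the superconformal Ward identities for the points $0,z,1,\infty$. The mode $L_{-1}$ acts on $u_2$ as $\partial_z$. Appendix A establishes the following properties.

- **(B1)** The blocks form a holomorphic vector bundle of rank $rs$ over $t\in\mathbb C^*$.
- **(B2)** Near $z=0$ a block is a sum of terms $z^{h-\mathrm{wt}\,u_1-\mathrm{wt}\,u_2}$ times polynomials in $\log z$. We call $h$ the *weight* of such a term. For a holomorphic section, the sum of the terms whose weights tend to a given value as $t\to t_0$ is holomorphic in $t$.
- **(B3)** For real $t$, the blocks without terms of weight below $H$ form a space of dimension at most $\#\{(a,b):\Delta_{ab}\ge H\}$.

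For irrational $t$ there is a basis $F_{ab}$, obtained by summing over the intermediate states in $K_{2a+1,2b+1}$. Each term of $F_{ab}$ has the form $w^TD^{-1}w'$, where $D$ is a Gram matrix of that module and $w,w'$ are three point functions. We normalize the coupling of the highest weight vector to $(\phi,\phi)$ or $(\phi,\psi)$, according to parity, to one. Then $w$ and $w'$ are Laurent polynomials in $t$, and $F_{ab}$ is a meromorphic section.

Put $g_F(z)=z^{2h_{r,s}}F(\phi,\phi,\phi,\phi;z)$. For $F=F_{ab}$ this function starts with $z^{\Delta_{ab}}$ if $a+b$ is even, and with $\pm z^{\Delta_{ab}+1/2}/(2\Delta_{ab})$ if $a+b$ is odd. Call the leading exponent $\hat\Delta_{ab}$. Exchanging the first two fields defines a holomorphic automorphism $R$ of the bundle. We normalize it to act on $g_F$ by continuation to $z/(z-1)$, so that

$$RF_{ab}=e^{\pi i\hat\Delta_{ab}}F_{ab}.\tag{4.1}$$

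A tilde will denote the corresponding objects for the expansion at $z=1$.

### The Casimir operators

Put

$$\omega=\tfrac\pi2(t-1),\qquad\langle m\rangle=\frac{\sin m\omega}{\sin\omega},\qquad\lambda_a=\langle a\rangle\langle a+1\rangle.$$

A prime on these symbols means that $t$ is replaced by $t^{-1}$. Define meromorphic operators $C,C'$ and a linear form $\ell$ by

$$CF_{ab}=\lambda_aF_{ab},\qquad C'F_{ab}=\lambda'_bF_{ab},\qquad\ell(F_{ab})=\delta_{a0}\delta_{b0}.$$

By (2.4), the standard formulae for quantum $6j$-symbols [21] apply. The symbols with a vacuum label give

$$\tilde\ell_{ab}(F_{00})\,\ell(\tilde F_{ab})=\frac{\langle2a+1\rangle\langle2b+1\rangle'}{\langle r\rangle^2\langle s\rangle'^2},\tag{4.2}$$

where $\tilde\ell_{ab}$ extracts the coefficient of $\tilde F_{ab}$. The three term recurrence of the $q$-Racah polynomials gives

$$\begin{gathered}
\tilde CF_{ab}=\beta_{a+1}F_{a+1,b}+\alpha_aF_{ab}+\gamma_aF_{a-1,b},\\
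\alpha_0=\frac{\langle r-1\rangle\langle r+1\rangle}{\langle2\rangle},\qquad
\beta_a\gamma_a=\frac{\langle a\rangle^4\langle r-a\rangle^2\langle r+a\rangle^2}{\langle2a-1\rangle\langle2a\rangle^2\langle2a+1\rangle}.
\end{gathered}\tag{4.3}$$

The separate factors $\beta_a,\gamma_a$ depend on the normalization, and may depend on $b$. The operator $\tilde C'$ acts in the same way on the second index, with $s$ and $\langle\ \rangle'$. The roles of $z=0$ and $z=1$ can be interchanged.

Now let $t_0=p/q$, so that $\omega=\pi k/q$. If $q\ge2$, the identity $\lambda_a-\lambda_e=\langle a-e\rangle\langle a+e+1\rangle$ shows that

$$\lambda_a=\lambda_e\iff a\equiv e\ \text{ or }\ a\equiv-1-e\pmod q.\tag{4.4}$$

If $q=1$, then $\langle2a+1\rangle=2a+1$ and $\lambda_a=(-1)^ka(a+1)$.

The blocks $F_{ab}$ can have poles at rational $t_0$. The next lemma allows us to work there nevertheless.

**Lemma 4.1.** *Let $t_0=p/q$.*

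1. *$C$ is holomorphic at $t_0$ if $q\ge2$, and $C'$ is holomorphic if $p\ge2$.*
2. *If $q=1$, the $F_{ab}$ with $2b+1\le p$ are holomorphic and linearly independent at $t_0$. In particular $C$ is holomorphic if $s=1$.*
3. *$\ell$ is holomorphic at $t_0$ if $s<p$, or if $s=p=q=1$.*

*Proof.* Part (1) is proved in appendix B. In (2) the intermediate modules remain irreducible at $t_0$, so their Gram matrices remain invertible. Their highest weights are distinct, which gives independence.

For (3), apply the spectral projectors for the eigenvalue zero of those operators that are covered by (1). They are holomorphic and do not change $\ell$. By (4.4), the only channels left besides the vacuum have $b=0$ and $a\ge\max(1,q-1)$. Their weights $\frac12a((a+1)t_0-1)$ are positive. So $\ell$ is the coefficient of weight zero, which is holomorphic by (B2). ∎

### The sum rule

The four point function of $V$ is a block $\mathcal G$ at $t_0$, and locality gives $R\mathcal G=\mathcal G$. We call a channel *admissible* if, at $t_0$,

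$$\hat\Delta_{ab}\in2\mathbb Z\qquad\text{and}\qquad\Delta_{ab}\ge2d.$$

Let $\mathcal A$ be the set of admissible channels. Since $h_{r,s}\le0$ for $t<0$, the value $t_0$ is either irrational or a positive rational number.

**Lemma 4.2.** *$\mathcal G$ is the value at $t_0$ of a holomorphic section*

$$\mathcal G_t=F_{00}+\sum_{(a,b)\in\mathcal A}g_{ab}(t)F_{ab}$$

*with meromorphic $g_{ab}$. It is also the value of such a section built from the $\tilde F_{ab}$.*

*Proof.* By Lemma 3.1, the terms of $F_{00}$ below weight $2d$ are holomorphic at $t_0$ and agree there with those of $\mathcal G$. For irrational $t_0$ the $F_{ab}$ form a basis with distinct leading weights, and the claim follows from (4.1).

Let $t_0$ be rational. Let $\mathcal H$ be the subbundle near $t_0$ that is spanned generically by the $F_{ab}$ with $\Delta_{ab}(t_0)\ge2d$. By (B2), the blocks in its fibre $\mathcal H_0$ have no terms below weight $2d$. By (B3), they are the only blocks with this property.

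The subbundle spanned by $\mathcal H$ and $F_{00}$ has a holomorphic section $gF_{00}+\dots$ whose value is not in $\mathcal H_0$. The function $g$ is its coefficient of weight zero, so it is holomorphic. Moreover $g(t_0)\ne0$, since otherwise the value would lie in $\mathcal H_0$. After division by $g$, the value differs from $\mathcal G$ by an element of $\mathcal H_0$. We remove this difference by a section of $\mathcal H$, and then apply the spectral projector of $R$ for the eigenvalue one.

The same argument works at $z=1$. ∎

Let $J$ consist of $0$ and the first indices of all admissible channels.

**Proposition 4.3.** *Suppose that $C$ and $\ell$ are holomorphic at $t_0$. Let $P(x)$ be a polynomial divisible by $\prod_{a\in J}(x-\lambda_a(t_0))$. Then $P(\tilde C)\mathcal G=0$. If moreover no channel $(a,0)$ with $a\le\deg P$ is admissible, then at $t_0$*

$$\sum_{a=0}^{r-1}\langle2a+1\rangle P(\lambda_a)=0.\tag{4.5}$$

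*The same holds for $C'$ with the two indices interchanged.*

*Proof.* The operator $\prod_{a\in J}(\tilde C-\lambda_a(t))$ annihilates the second section of Lemma 4.2. This gives the first claim, so $\ell(P(\tilde C)\mathcal G_t)$ vanishes at $t_0$.

By (4.3), $\ell(P(\tilde C)F_{ab})=0$ unless $b=0$ and $a\le\deg P$. Hence only $F_{00}$ contributes. By (4.2) and the identity $\sum_{b<s}\langle2b+1\rangle'=\langle s\rangle'^2$, its contribution is $\langle r\rangle^{-2}$ times the sum in (4.5). ∎

## 5. Structure of the algebras with vanishing self-coupling

In this chapter we write $t$ for $t_0$.

### Irrational $t$

The weights $h_{m,1}$ and $h_{1,m}$ with $m>1$ are irrational. Hence $r,s\ge2$, and every admissible channel has $a,b\ge1$.

Some admissible channel has $a=1$. Otherwise (4.5), applied to the product of the $x-\lambda_a$ over $0\le a<r$, $a\ne1$, would give $\langle3\rangle=0$. Likewise some admissible channel has $b=1$.

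For every admissible channel, both $a(a+1)t+b(b+1)t^{-1}$ and $(r^2-1)t+(s^2-1)t^{-1}$ are rational. Since $t$ is not, we must have

$$\frac{b(b+1)}{a(a+1)}=\frac{s^2-1}{r^2-1}.$$

The channel with $a=1$ shows that this ratio is at least one, and the channel with $b=1$ shows that it is at most one. Thus $r=s$, and $(1,1)$ is admissible.

Now $\Delta_{11}=8d/(r^2-1)\ge2d$ forces $r=2$. Then $8d/3\in2\mathbb Z$, and $d=h_{2,2}$ means $c=\frac32-8d$. This is the parabolic series.

### Rational $t$: preparations

If $t$ is minimal, we use the symmetry of (2.1) to arrange $rt\ge s$. Otherwise we may assume that $t=p$ is odd and $q=1$. In that case we subtract $(1,p)$ from $(r,s)$ or add it to $(-r,-s)$, repeatedly, to reach the label with $r\ge1$ and $1\le s\le p$. It belongs to the lowest singular vector, so $rs\le4d-2$ still holds.

In both cases $y=rt-s$ is positive, because $d>0$. We need four elementary facts.

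First, $2dpq=(qy/2)^2-k^2$, and $qy/2$ is congruent to $rk$ modulo $q$ and to $sk$ modulo $p$. Hence

$$r^2\equiv1\pmod q,\qquad s^2\equiv1\pmod p.\tag{5.1}$$

Secondly, (2.5) shows that an admissible channel satisfies

$$\Delta_{ab}-\tfrac12(a-b)^2=k\Big(\frac{a(a+1)}q-\frac{b(b+1)}p\Big)\in a+b+2\mathbb Z.\tag{5.2}$$

Since $\gcd(p,q)\le2$ and both numerators are even, it follows that

$$q\mid a(a+1),\qquad p\mid b(b+1).\tag{5.3}$$

Thirdly, $rs\le4d-2$ gives $y^2\ge2(y+s)s+(t+1)^2$. Therefore $y>(1+\sqrt3)s$ and $y>t$. For $b<s$ we obtain $|t-2b-1|<y$, that is $\Delta_{0b}<d$. Hence

$$\text{no channel }(0,b)\text{ is admissible.}\tag{5.4}$$

Fourthly, for minimal $t$ the bound $2d\le h_N$ gives $q^2y^2\le2pq(p-1)(q-1)+(p-q)^2<2p^2q^2$. Hence

$$y<\sqrt2\,p,\qquad s<0.52\,p\qquad(t\text{ minimal}).\tag{5.5}$$

By (5.1) and (5.5), the form $\ell$ is holomorphic in all cases.

**Lemma 5.1.** *Let $P(x)=x\prod_{0\ne a\in J}(x-\lambda_a)^2$. The sum in (4.5) is nonzero in each of the following cases:*

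1. *$q\ge2$ and $r\not\equiv\pm1\pmod q$;*
2. *$q=1$, $r\ge2$ and $1\notin J$.*

*The same holds with the two indices interchanged.*

*Proof.* In case (2) all nonzero summands have the same sign, and the summand $a=1$ is nonzero.

In case (1), (5.1) gives $q\ge5$ and $r\equiv\pm r_0$ with $2\le r_0\le q/2$. The summand has period $q$ and changes sign under $a\mapsto-1-a$. So the sum can be restricted to $0\le a<r_0$.

The numbers $\langle2a+1\rangle$ and $\lambda_a/\lambda_1$ are rational functions over $\mathbb Q$ of the primitive $q$-th root of unity $e^{2i\omega}$. Divide the sum by $\lambda_1^{\deg P}$ and apply the Galois automorphism that sends this root to $e^{2\pi i/q}$. All summands become nonnegative.

If the sum vanishes, then $P(\lambda_1)=0$. By (4.4), some $a\in J$ is congruent to $1$ or $-2$ modulo $q$. Then (5.3) gives $q\mid2$, a contradiction. ∎

### Rational $t$: the second label

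**Proposition 5.2.** *One has $s=1$.*

*Proof.* This is clear for $p=1$. For $p\ge2$, (5.4) allows us to apply Proposition 4.3 to $C'$ with polynomials of any degree. Lemma 5.1 then gives $s\equiv\pm1\pmod p$. For minimal $t$, (5.5) leaves only $s=1$.

It remains to exclude $t=p\ge3$ and $s=p-1$. Here $r$ is even and $4d=\frac12r((r-2)p+2)$. Let $\alpha_b,\beta_b,\gamma_b$ denote the coefficients (4.3) of $\tilde C'$ on the blocks $F_{0b}$. We first show that

$$\tilde C'F_{00}=0\quad\text{at }t=p.\tag{5.6}$$

Suppose $p$ has $\nu$ distinct prime factors. Then $n=2^\nu-1$ values $b<s$ satisfy $p\mid b(b+1)$. Note that $2n+1\le p$, and that $2n+3\le p$ if $n>1$. By (5.3) and Proposition 4.3, there is a monic $P$ of degree $n$ with $P(\tilde C')\mathcal G=0$.

The channels with $a\ge1$ have positive weight, whereas $0=\Delta_{00}>\Delta_{01}>\dots>\Delta_{0n}$. By (5.4), the term of lowest weight in $P(\tilde C')\mathcal G_t$ is therefore $\beta_1\cdots\beta_n$ times the leading term of $F_{0n}$. So this product vanishes at $t=p$.

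By Lemma 4.1, $\beta_1$ is holomorphic, and so are $\beta_b$ and $\gamma_b$ for $2\le b\le n$. For these $b$, (4.3) shows that $\beta_b\gamma_b\ne0$. Hence $\beta_1=0$. Also $\alpha_0=0$, because $\langle s+1\rangle'=0$. This proves (5.6).

By (4.4) and Lemma 4.1, the kernel of $\tilde C'$ has the basis $\tilde F_{a0}$, and the kernel of $C'$ has the basis $F_{a0}$. Thus $F_{00}=\sum_ax_a\tilde F_{a0}$, and (4.2) shows that every $x_a$ is nonzero.

Apply $C'$ to this equation. Each $C'\tilde F_{a0}$ lies in the span of $\tilde F_{a0}$ and $\tilde F_{a1}$, and these spans are independent for different $a$. Hence $C'\tilde F_{a0}=0$ for all $a$, and the two kernels coincide.

In particular $F=F_{r-1,0}$ is a combination of the $\tilde F_{a0}$. All $\hat\Delta_{a0}$ are nonnegative integers, so $g_F$ is holomorphic at $0$ and has a pole of order at most $2d$ at $1$. By (4.1) the same bound holds at $\infty$. So $g_F$ is a nonzero rational function with at most $4d$ poles. But it vanishes at $0$ to order at least

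$$\Delta_{r-1,0}=\tfrac12(r-1)(rp-1)=4d+\tfrac12\big(r(p-3)+1\big)>4d.$$

This is a contradiction. ∎

### Rational $t$: the first label

Now $r=2j+1$ with $j\ge1$, and we drop the index $b=0$. The channels are $0\le a\le2j$, with $\Delta_a=\frac12a((a+1)t-1)$, and $d=\Delta_j$. By convexity, an admissible channel has $a>j$. Put $\tau=(j+1)t$. The bound $r\le4d-2$ gives $\tau>2$.

**The case $q=1$ or $r\not\equiv\pm1\pmod q$.** Let $\kappa$ be the number of admissible channels. The polynomial of Lemma 5.1 has degree $2\kappa+1$ and violates (4.5). By Proposition 4.3 there is an admissible channel, and the smallest one satisfies $a_0\le2\kappa+1$.

The channels $2i-1$ and $2i$ are never both admissible. Otherwise (5.2) would make $e_1=2i(2i-1)k/q$ odd and $e_2=2i(2i+1)k/q$ even, although $(2i+1)e_1=(2i-1)e_2$. Hence

$$\lfloor a_0/2\rfloor\le\kappa\le j+1-\lceil a_0/2\rceil,$$

which forces $a_0=j+1$.

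The condition $\Delta_{j+1}\ge2d$ reads $(j-2)\tau\le j-1$. Since $\tau>2$, only $j=1$ and $j=2$ remain.

- For $j=1$ the channel $a=2$ is admissible, so $6k/q$ is even and $q\mid3$. By (5.1) also $q\mid8$. Thus $q=1$, $t$ is odd, and $d=t-\frac12$. This is the $(1,s)$-series.
- For $j=2$ the channel $a=3$ is admissible, so $12k/q$ is odd and $q\in\{4,12\}$. The value $q=4$ has $r\equiv1$ and belongs to the next case. Thus $q=12$ and $d=3t-1$, and $2d+2=k+6$ is coprime to 6. This is the $(E_6,D)$-series.

**The case $q\ge2$ and $r\equiv\pm1\pmod q$.** By (5.5) we have $r<2q$. The value $r=2q-1$ gives $d=h_N$, contrary to Lemma 3.1. Hence $r=q\pm1$, and $p$ and $q$ are even.

Suppose that $r=q+1$. Apply the spectral projector of $C$ for the eigenvalue zero to $\mathcal G_t$. By (4.4) it keeps the channels $0$, $q-1$ and $q$, and the last one violates (5.2). We obtain a holomorphic section $F_0+gF_{q-1}$ whose value at $t_0$ is fixed by $R$.

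It follows that $(e^{\pi i\hat\Delta_{q-1}}-1)\,gF_{q-1}$ is holomorphic and vanishes at $t_0$. The scalar factor has only a simple zero. Hence $gF_{q-1}$ is holomorphic, and so is $F_0$.

Consider the term $w^TD^{-1}w'$ of weight $h_N$ in $F_0$. At $t_0$ the kernel of $D$ is spanned by $N$. So this term can be holomorphic for all external states only if all three point functions of $N$ with two states of $K_{r,1}$ vanish. Then $N(z)$ vanishes on the irreducible module of weight $d=h_{q+1,1}>h_{q-1,1}$, contrary to (2.3).

Thus $r=q-1$ and $d=\frac18(p-2)(q-2)$. This is the $(D,A)$-series, and the list in the theorem is complete.

### Existence

The $(1,s)$-algebras are the $N=1$ singlet algebras of [8]. For the other series we use the fact that a commutative or supercommutative algebra in the category of super Virasoro modules defines a vertex superalgebra [19][22].

It suffices to find such an extension containing a super primary of weight $d$ with nonzero two point function and with singular products in $S$. Skew symmetry of the two point function forces the correct parity. The subalgebra generated by $G$ and this field, divided by its null fields, is then the required algebra.

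**The $(D,A)$-series.** The modules of the minimal model form a semisimple braided category with known fusion rules [17][23]. As observed in [4], the module of integer weight $h_{q-1,1}$ is a simple current of order two. Its self-braiding is therefore $\pm1$, and its sum with the vacuum module is the desired extension.

**The $(E_6,D)$-series.** Here $q=12$. The same category is rigid [24]. The irreducible modules of weight $h_{2a+1,1}$ and parity $a$, for $0\le a\le5$, obey the fusion rules of the integer spins of $SU(2)_{10}$ [23]. Every ribbon category with these rules is a Galois conjugate of that of $SU(2)_{10}$ [25].

Five free fermions form a supercommutative algebra in this category, with even spins $0,3$ and odd spins $2,5$. Its Galois conjugate is the desired extension, because $h_{5,1}=d$ and $h_{7,1}=2d+\frac12$.

**The parabolic series** (compare [7]). For $d=\frac32n$ we have $t+t^{-1}=4n+2$. So $t$ is irrational and $t_1+t_2$ is an even integer. The categories $\mathcal T_{t_1}$ and $\mathcal T_{t_2}$ are then tensor equivalent, with braidings inverse to each other up to a sign on the $E_m$ with even $m$.

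The canonical algebra $\bigoplus_mE_m\boxtimes E_m$ [26] is therefore commutative or supercommutative. Its image $\bigoplus_mK_{m,m}$ under (2.4) is the desired extension, because $h_{2,2}=d$ and $h_{3,3}=\frac83d>2d$.

Uniqueness is Lemma 3.1(3). The theorem is proved. ∎

## 6. Explicit results for $d>7$

For $2\le d\le7$ the theorem reproduces exactly the solutions with vanishing self-coupling found in [4]. The next dimensions are listed below. A star marks the dimensions in which the row contains all $\mathcal{SW}(\frac32,d)$-algebras, with no assumption on the self-coupling.

| $d$ | $(D,A)$ | $(E_6,D)$ | $(1,s)$ | parabolic |
|---|---|---|---|---|
| $\frac{15}2$ | | $-\frac{35}{17}$ | | $-\frac{117}2$ |
| $8$ | $-\frac{312}{17}$ | | | |
| $\frac{17}2{}^*$ | | $-\frac{56}{19}$ | $-\frac{119}6$ | |
| $9^*$ | $-\frac{405}{19},\ -\frac{17}5,\ \frac{15}{28}$ | | | $-\frac{141}2$ |
| $\frac{19}2$ | | | | |
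| $10$ | $-\frac{170}7,\ \frac75$ | | | |
| $\frac{21}2{}^*$ | | $-\frac{110}{23}$ | $-\frac{567}{22}$ | $-\frac{165}2$ |
| $11^*$ | $-\frac{627}{23}$ | | | |

The empty row is part of a pattern: no algebra with vanishing self-coupling exists for $d\in\frac72+6\mathbb N$.

## 7. Conclusion

The four series observed for $d\le7$ exhaust the $\mathcal{SW}(\frac32,d)$-algebras with vanishing self-coupling in every dimension $d\ge2$. In particular, each $d$ admits only finitely many central charges, and all of them are rational and smaller than $\frac32$. For $d\in2\mathbb N+1$ and $d\in2\mathbb N+\frac12$ this settles the classification of $\mathcal{SW}$-algebras with two generators.

We have not treated nonzero self-coupling, which is possible for $d\in2\mathbb N$ and $d\in2\mathbb N+\frac32$. There the Jacobi identities contain fields quadratic in $\Phi$, and the proof of Proposition 3.2 does not apply. All the exceptional solutions of [4] are of this kind.

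## Appendix A: The bundle of blocks

This is the argument of [27], carried out with the parameter $t$.

**Reduction to a differential system.** The form of the singular vector gives a basis of $K_{r,s}$ that is independent of $t$. It consists of the ordered monomials in $L_{-n}$ ($n\ge2$) and $G_{-n}$ ($n\ge\frac32$), applied to $G_{-1/2}^i\phi$ with $0\le i<rs$.

A Ward identity removes any of these modes and lowers the total level. The global identities remove $G_{-1/2}$ at $0$ and $\infty$, and $L_{-1}$ at $1$. Hence every value of a block is a linear combination of the $rs$ functions

$$f_i=F(\phi,G_{-1/2}^i\phi,G_{-1/2}^\epsilon\phi,\phi;z),\qquad\epsilon\in\{0,1\},\quad\epsilon\equiv i\bmod2,$$

with coefficients in $\mathbb C[t^{\pm1},z^{\pm1},(1-z)^{-1}]$. In particular the $f_i$ satisfy a linear first order system of size $rs$.

**Proof of (B1).** For irrational $t$ the $rs$ blocks $F_{ab}$ are independent, so every solution of the system defines a block. The Ward identities depend holomorphically on $t$, so this remains true for all $t$.

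**Proof of (B2).** In the reduction above, a factor $z^{-n}$ arises only when the total level at the points $0$ and $z$ drops by at least $n$. The system for the functions $z^{i/2}f_i$ is therefore Fuchsian at $z^{1/2}=0$, with coefficients holomorphic in $t$. Frobenius' method with parameters gives (B2).

**Proof of (B3).** Consider the term of lowest weight $h$ in a block. In each of the pairs $(u_1,u_2)$ and $(u_3,u_4)$ it satisfies the Ward identities of a three point function with a highest weight vector. The weight of this vector is represented by the operator

$$\mathsf L=z\partial_z+\mathrm{wt}\,u_1+\mathrm{wt}\,u_2.$$

The term is therefore determined by its values on $(\phi,\phi,\phi,\phi)$ and $(\phi,\psi,\psi,\phi)$.

Insert the singular vector and its $G_{-1/2}$-descendant at $z$. This shows that the two values are annihilated by monic polynomials $I_0(\mathsf L)$ and $I_1(\mathsf L)$, of degrees $\lceil rs/2\rceil$ and $\lfloor rs/2\rfloor$. Their roots are the $\Delta_{ab}$ with $a+b$ even and odd respectively. For irrational $t$ this follows from the existence of the $F_{ab}$, and it extends to all $t$ by continuity.

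The possible leading terms of weight $h$ thus form a space of dimension at most $\#\{(a,b):\Delta_{ab}=h\}$. Summing over $h\ge H$ gives (B3).

## Appendix B: Holomorphy of the Casimir operators

We follow the construction of [12]. The function

$$f(h)=\cos\Big(\tfrac\pi2\sqrt{8th+(t-1)^2}\Big)$$

is entire in $h$ and $t$, and it satisfies

$$f(h_{m,-n})=(-1)^{mn}f(h_{m,n}).\tag{B.1}$$

Let $e_{-I}$ run over the ordered monomials in negative modes, and let $e_I$ be their adjoints. We construct a series

$$Z=\sum_{|I|=|J|}e_{-I}\,f_{IJ}(L_0,t)\,e_J$$

with holomorphic $f_{IJ}$, which acts on level $l$ of every $M(c(t),h)$ as $(-1)^{2l}f(h)$.

Suppose the part $Z_{<l}$ with $|I|<l$ has been found, and let $D$ be the Gram matrix at level $l$. The next matrix of coefficients must be

$$(f_{IJ})=\big((-1)^{2l}f(h)-Z_{<l}\big)D^{-1}.$$

At a generic point of a curve $h=h_{m,n}$, the kernel of $D$ lies in the Verma submodule of weight $h_{m,-n}$. Its dimension equals the vanishing order of $\det D$. So $D^{-1}$ has a simple pole, and the residue takes values in this kernel.

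By induction and (B.1), $Z_{<l}$ acts on the kernel as $(-1)^{2l}f(h)$. The pole therefore cancels. The $f_{IJ}$ are holomorphic outside a set of codimension two, and hence everywhere.

Now insert $Z$ between the pairs $(u_1,u_2)$ and $(u_3,u_4)$ of a block. The Ward identities move $e_J$ onto the first pair and $e_{-I}$ onto the second, and $L_0$ becomes $\mathsf L$. Only finitely many $I,J$ contribute to each weight. We also multiply by the parity sign of $u_1\otimes u_2$.

By (B2), this operation turns a holomorphic section into a series whose terms are holomorphic in $t$. On $F_{ab}$ it acts by the scalar

$$(-1)^{a+b}f(\Delta_{ab})=\cos(2a+1)\omega=\cos\omega-2\lambda_a\sin^2\omega.$$

A meromorphic section with holomorphic terms is holomorphic. Otherwise its leading polar coefficient would be a nonzero block with vanishing expansion.

Thus $\cos\omega-2\sin^2\omega\cdot C$ is holomorphic. At $t_0=p/q$ with $q\ge2$ we have $\sin\omega\ne0$, so $C$ is holomorphic. The statement for $C'$ follows by symmetry.
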